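\documentclass[12pt,draftclsnofoot,journal,onecolumn]{IEEEtran}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rr}[1]{R_{\overrightarrow{\mathrm{R}#1}}}
\newcommand{\sCbc}{\set{C}_{\mathrm{BC}}}
\newcommand{\sCbcmax}{\set{C}_{\mathrm{BC,max}}}
\newcommand{\sCbcav}{\set{C}_{\mathrm{BC,av}}}
\newcommand{\done}{\hfill$\square$}

\title{A Greedy Proof of the Broadcast Capacity Region of Bidirectional Relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relay broadcasts two messages to two nodes, each of which already holds one of them. Oechtering, Bjelakovi\'c, Schnurr, and Boche gave the capacity region of this channel for the maximum probability of error. We give a short and self-contained proof of their theorem. The codewords are chosen one at a time, and each node decodes to the first candidate that passes a threshold test. The error probabilities of a message pair are then settled as soon as its codeword is chosen, and one average over this codeword bounds them. No conversion from average to maximum error, no time-sharing, and no Carath\'eodory-type theorem is needed. The same threshold test gives the strong converse without the Blowing-up Lemma, for the maximum error with all $\eps_1,\eps_2\in(0,1)$ and for the average error with $\eps_1+\eps_2<1$.
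\end{abstract}

\section{Introduction}

Two nodes without a direct link can exchange messages through a half-duplex relay in two phases. The relay first collects both messages and then broadcasts one signal to both nodes. In the second phase each receiver knows the message wanted by the other. Oechtering, Bjelakovi\'c, Schnurr, and Boche \cite{OBSB} showed that each link can then be run at its own mutual information, so that the two rates are coupled only through the input distribution. The region also follows from Tuncel's earlier theorem on Slepian--Wolf coding over broadcast channels \cite{Tuncel}. The same problem and extensions of it were treated by Kramer and Shamai \cite{KS}, Xie \cite{Xie}, and Wu \cite{Wu}. An overview can be found in \cite{AOJ}.

The standard proof draws an independent random codeword for every pair of messages. It is short, but it controls only the error averaged over the messages. The theorem of \cite{OBSB} asserts more, namely a small error for \emph{every} message pair with a deterministic encoder. In networks the two criteria can lead to different regions \cite{Dueck}, and discarding the bad codewords is not enough, because the remaining message pairs need not form a product set. For the ordinary broadcast channel Willems \cite{Willems} gave a separate combinatorial argument for this step. In \cite{OBSB} it is treated by a two-stage expurgation and a relabeling of the messages, which as written leaves a gap (see Section~\ref{sec:discussion}).

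In this work we avoid the step altogether. We regard the codebook as a table whose rows are read by one node and whose columns are read by the other, and we fill it cell by cell. The idea of choosing codewords successively is Feinstein's \cite{Feinstein}, and the threshold test is classical \cite{Shannon57}, \cite{BBT}. Codes of Feinstein's kind are used for other multi-user problems in \cite{CK}, and tables with row and column constraints appear in noiseless source coding with complementary delivery \cite{KUK}. Our contribution is the observation that one order of the cells serves both decoders, so that Feinstein's step can be carried out for a row and a column at once and no cell is left empty. We have not found this argument in the literature. On the converse side we claim no new method. The weak converse is the usual application of Fano's inequality, and the strong converse applies Wolfowitz's Chebyshev argument \cite{Wolfowitz} to each type of codewords.

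The next two subsections fix the model and list the standard facts that we use. Section~\ref{sec:cap} contains the complete proof of the capacity theorem. Section~\ref{sec:strong}, which is not needed for that proof, recovers the sharper converses of \cite{OBSB}. In Section~\ref{sec:discussion} we compare the proof with earlier ones and look at two binary examples.

\subsection{Bidirectional Relay Model}

Node $k\in\{1,2\}$ has a message $w_k\in\set{W}_k=\{1,\dots,M_k\}$. After the multiple access phase the relay knows the pair $v=[w_1,w_2]\in\set{V}:=\set{W}_1\times\set{W}_2$. We consider only the broadcast phase, in which node $k$ knows the $k$-th coordinate of $v$ and has to find the other one. It therefore chooses among $N_k$ candidates, where
\[
N_1:=M_2,\qquad N_2:=M_1 .
\]
The rate from the relay to node $k$ is written $\Rr{k}$. Logarithms are to base two.

\subsection{Standard Facts}

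Apart from the elementary rules for entropy, the capacity theorem uses three textbook facts \cite{CK}. The first is the weak law of large numbers. The second is Fano's inequality: if $W$ takes $N$ values and some function of $Z$ differs from $W$ with probability $\mu$, then $H(W|Z)\le 1+\mu\log N$. The third is that, for a fixed channel with finite alphabets, $I(X;Y)=H(Y)-H(Y|X)$ is a continuous and concave function of the input distribution. Section~\ref{sec:strong} also uses Chebyshev's inequality.

\section{Capacity Region of the Broadcast Phase}
\label{sec:cap}

We begin with the definitions, which are equivalent to those of \cite{OBSB}.

\begin{definition}
A \emph{discrete memoryless broadcast channel} consists of finite sets $\set{X},\set{Y}_1,\set{Y}_2$ and a stochastic matrix $p(y_1,y_2|x)$, which acts independently on each letter of an input word. Its marginal for node $k$ is denoted by $p_k$, so that $p_k(y^n|x^n)=\prod_{i=1}^n p_k(y_i|x_i)$.
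\end{definition}

\begin{definition}
An \emph{$(M_1,M_2,n)$-code} is a triple of maps
\[
x^n:\set{V}\to\set{X}^n,\qquad
g_1:\set{Y}_1^n\times\set{W}_1\to\set{W}_2\cup\{0\},\qquad
g_2:\set{Y}_2^n\times\set{W}_2\to\set{W}_1\cup\{0\},
\]
where $0$ stands for an erasure. For $v=[w_1,w_2]$ let $\lambda_k(v)$ be the probability that $g_k(Y_k^n,w_k)\ne w_{3-k}$ when the input is $x^n(v)$. The \emph{maximum} and \emph{average} errors at node $k$ are
\[
\lambda_k^{(n)}:=\max_{v\in\set{V}}\lambda_k(v),\qquad
\mu_k^{(n)}:=\frac{1}{|\set{V}|}\sum_{v\in\set{V}}\lambda_k(v).
\]
\end{definition}

\begin{definition}
\label{def:ach}
A pair $[\Rr{2},\Rr{1}]$ of non-negative numbers is \emph{achievable} if for every $\delta>0$ there is a sequence of codes, one for each block length $n$, such that for $k=1,2$ we have $\frac1n\log N_k\ge\Rr{k}-\delta$ for all large $n$, and $\lambda_k^{(n)}\to0$. The achievable pairs form the \emph{capacity region} $\sCbc$.
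\end{definition}

\begin{theorem}[Main theorem of \cite{OBSB}]
\label{thm:cap}
The region $\sCbc$ consists of the non-negative pairs $[\Rr{2},\Rr{1}]$ with
\begin{equation}
\label{eq:region}
\Rr{2}\le I(X;Y_2|U),\qquad \Rr{1}\le I(X;Y_1|U)
\end{equation}
for some finite set $\set{U}$ and some joint distribution $q_1(u)q_2(x|u)p(y_1,y_2|x)$. It suffices to take $|\set{U}|\le2$, and in fact $|\set{U}|=1$.
\end{theorem}

For a distribution $P$ on $\set{X}$ let $Q_k(y):=\sum_xP(x)p_k(y|x)$ be the output distribution at node $k$, and let $I_k(P)$ be the corresponding value of $I(X;Y_k)$. The $n$-fold products are $P^n$ and $Q_k^n$. We put
\[
\set{R}:=\bigcup_P\;[0,I_2(P)]\times[0,I_1(P)] .
\]
This is the form in which the region arises from \cite{Tuncel}. The three subsections below show that $\set{R}\subseteq\sCbc$, that $\sCbc\subseteq\set{R}$, and that $\set{R}$ is the region \eqref{eq:region}.

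\subsection{Proof of Achievability}
\label{sec:ach}

Let $0\le\Rr{k}\le I_k(P)$ for $k=1,2$, and let $\delta>0$. We set
\[
N_k:=\big\lceil 2^{n(\Rr{k}-\delta)}\big\rceil,\qquad
\gamma_k:=2^{n(I_k(P)-\delta/2)},
\]
so that $(N_k-1)/\gamma_k\le2^{-n\delta/2}$. To each word $x^n$ we attach the test sets
\begin{equation}
\label{eq:S}
\set{S}_k(x^n):=\{y^n\in\set{Y}_k^n:\;p_k(y^n|x^n)>\gamma_kQ_k^n(y^n)\}.
\end{equation}
Summing the defining inequality over the set gives $Q_k^n(\set{S}_k(x^n))\le1/\gamma_k$ for every $x^n$.

\subsubsection{Decoding}
Order $\set{V}$ lexicographically. Node $k$ runs in this order through the $N_k$ pairs whose $k$-th coordinate is its own message. It decides for the \emph{first} pair $v$ such that $\set{S}_k(x^n(v))$ contains the received word, and it outputs $0$ if there is none.

Let $\set{F}_k(v)$ be the union of the sets $\set{S}_k(x^n(v'))$ over the pairs $v'<v$ with the same $k$-th coordinate as $v$. There are at most $N_k-1$ such pairs. Hence, for any codebook,
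\begin{equation}
\label{eq:error}
\lambda_k(v)=p_k\big(\set{S}_k(x^n(v))^c\cup\set{F}_k(v)\,\big|\,x^n(v)\big),
\qquad
Q_k^n(\set{F}_k(v))\le2^{-n\delta/2}.
\end{equation}
In particular, neither $\lambda_1(v)$ nor $\lambda_2(v)$ depends on the codewords that come after $v$.

\subsubsection{Greedy codebook generation}
We choose the codewords in the same order. Suppose that those before $v$ have been chosen, so that $\set{F}_1(v)$ and $\set{F}_2(v)$ are fixed sets. As $x^n(v)$ we take a word that minimizes $\lambda_1(v)+\lambda_2(v)$.

\subsubsection{Analysis of the maximum probability of error}
The minimum is at most the mean value obtained when a random word $X^n\sim P^n$ is put in position $v$. The output $Y_k^n$ produced by this word has distribution $Q_k^n$, so it falls into the fixed set $\set{F}_k(v)$ with probability $Q_k^n(\set{F}_k(v))$. By \eqref{eq:error} and \eqref{eq:S},
\begin{align}
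\lambda_1(v)+\lambda_2(v)
&\le\sum_{k=1}^2\Big(\mathbb{P}\big[Y_k^n\notin\set{S}_k(X^n)\big]+Q_k^n(\set{F}_k(v))\Big)\nonumber\\
&\le\sum_{k=1}^2\mathbb{P}\bigg[\frac1n\sum_{i=1}^n\log\frac{p_k(Y_{ki}|X_i)}{Q_k(Y_{ki})}\le I_k(P)-\frac{\delta}{2}\bigg]+2\cdot2^{-n\delta/2}.
\label{eq:bound}
\end{align}
The right hand side does not depend on $v$. For each $k$ the logarithms are independent and identically distributed with mean $I_k(P)$, so it tends to zero by the law of large numbers. Thus $\lambda_1^{(n)},\lambda_2^{(n)}\to0$, and $\set{R}\subseteq\sCbc$.\done

\subsection{Proof of Weak Converse}

For a non-negative rate pair let
\begin{equation}
\label{eq:Delta}
\Delta:=\min_P\,\max_{k=1,2}\big(\Rr{k}-I_k(P)\big).
\end{equation}
The minimum exists by continuity and compactness, and the pair lies in $\set{R}$ exactly when $\Delta\le0$.

Suppose that the pair is achievable. Fix $\delta>0$ and take codes as in Definition~\ref{def:ach}. Let $W_1,W_2$ be independent uniform messages and $X^n:=x^n(W_1,W_2)$. Let $P_i$ be the distribution of $X_i$ and $\bar P:=\frac1n\sum_iP_i$. Then
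\begin{align*}
(1-\mu_k^{(n)})\log N_k-1
&\le I(W_{3-k};Y_k^n|W_k)=H(Y_k^n|W_k)-H(Y_k^n|X^n)\\
&\le\sum_{i=1}^n\big(H(Y_{ki})-H(Y_{ki}|X_i)\big)
=\sum_{i=1}^nI_k(P_i)\le nI_k(\bar P).
\end{align*}
The first inequality is Fano's, the second uses the subadditivity of entropy and the memoryless channel, and the third is concavity. The distribution $\bar P$ is the same for both nodes. For large $n$ we have $\log N_k\ge n(\Rr{k}-\delta)$, and therefore
\[
\Delta\le\max_k\big(\Rr{k}-I_k(\bar P)\big)\le\delta+\tfrac1n+\max_k\mu_k^{(n)}\Rr{k}.
\]
Since $\mu_k^{(n)}\le\lambda_k^{(n)}\to0$ and $\delta$ is arbitrary, $\Delta\le0$. Thus $\sCbc\subseteq\set{R}$.\done

\subsection{Cardinality of the Set $\set{U}$}

For a joint distribution as in the theorem, let $P$ be the distribution of $X$. By concavity,
\[
I(X;Y_k|U)=\sum_uq_1(u)\,I_k\big(q_2(\cdot|u)\big)\le I_k(P),\qquad k=1,2.
\]
So the region \eqref{eq:region} is contained in $\set{R}$, and a constant $U$ already gives all of $\set{R}$. This completes the proof of Theorem~\ref{thm:cap}.\done

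\begin{remark}
The converse used only $\mu_k^{(n)}\to0$. The region is therefore the same under the average error criterion.
\end{remark}

\section{Sharper Versions of the Converse}
\label{sec:strong}

Let $\eps_1,\eps_2\in(0,1)$. The region $\sCbcmax(\eps_1,\eps_2)$ is obtained from Definition~\ref{def:ach} by asking, instead of $\lambda_k^{(n)}\to0$, that $\lambda_k^{(n)}\le\eps_k$ for all large $n$. The region $\sCbcav(\eps_1,\eps_2)$ is defined in the same way with $\mu_k^{(n)}$. In \cite{OBSB} the first region is determined with the Blowing-up Lemma \cite{AGK}, and the second is reduced to the first by expurgation. Both results follow from one estimate, which says that outside $\sCbc$ almost every message pair is lost by at least one node.

\begin{theorem}
\label{thm:strong}
Let $[\Rr{2},\Rr{1}]$ be a non-negative pair outside $\sCbc$, and let $\delta:=\Delta/3>0$ with $\Delta$ from \eqref{eq:Delta}. Every code with $\frac1n\log N_k\ge\Rr{k}-\delta$ for $k=1,2$ satisfies
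\begin{equation}
\label{eq:strong}
\frac{1}{|\set{V}|}\sum_{v\in\set{V}}\max\{\lambda_1(v),\lambda_2(v)\}
\ge1-\frac{c}{n\delta^2}-(n+1)^{|\set{X}|}\,2^{-n\delta},
\end{equation}
where $c:=4\max\{|\set{Y}_1|,|\set{Y}_2|\}$.
\end{theorem}

\begin{IEEEproof}
Let $\set{V}_P$ be the set of pairs $v$ whose codeword has empirical distribution (type) $P$. At most $(n+1)^{|\set{X}|}$ of these sets are non-empty. Fix one of them. By \eqref{eq:Delta} there is a node $k$ with $\Rr{k}\ge I_k(P)+3\delta$. We use the sets \eqref{eq:S} for this $P$ and $k$, now with $\gamma_k:=2^{n(I_k(P)+\delta)}$. Then $\gamma_k/N_k\le2^{-n\delta}$.

For $v=[w_1,w_2]$ let $\set{D}(v):=\{y^n:g_k(y^n,w_k)=w_{3-k}\}$. Splitting this set into its parts inside and outside $\set{S}_k(x^n(v))$ gives
\begin{equation}
\label{eq:split}
1-\lambda_k(v)\le p_k\big(\set{S}_k(x^n(v))\,\big|\,x^n(v)\big)+\gamma_kQ_k^n(\set{D}(v)).
\end{equation}

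We start with the first term. When a word $x^n$ of type $P$ is sent, the random variables $\log\big(p_k(Y_{ki}|x_i)/Q_k(Y_{ki})\big)$ are independent, and they are almost surely finite because $P(x_i)>0$. Their sum has mean $nI_k(P)$. Its variance is at most the sum of the second moments, which is $n$ times
\begin{align*}
\sum_{x,y}P(x)p_k(y|x)\log^2\frac{p_k(y|x)}{Q_k(y)}
&\le\sum_{x,y}P(x)p_k(y|x)\log^2p_k(y|x)+\sum_yQ_k(y)\log^2Q_k(y)\\
&\le c .
\end{align*}
Here terms of probability zero are omitted, and we used $(a-b)^2\le a^2+b^2$ for $a,b\le0$ and $t\log^2t\le2$ for $0<t\le1$. By Chebyshev's inequality, the first term in \eqref{eq:split} is at most $c/(n\delta^2)$ for all $v\in\set{V}_P$.

For the second term, note that the sets $\set{D}(v)$ with a common value of $w_k$ are disjoint. Hence $\sum_{v\in\set{V}}Q_k^n(\set{D}(v))\le M_k=|\set{V}|/N_k$. Summing \eqref{eq:split} over $\set{V}_P$ we obtain
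\[
\sum_{v\in\set{V}_P}\big(1-\max\{\lambda_1(v),\lambda_2(v)\}\big)
\le|\set{V}_P|\,\frac{c}{n\delta^2}+|\set{V}|\,2^{-n\delta}.
\]
It remains to add these inequalities over the types and to divide by $|\set{V}|$.
\end{IEEEproof}

\begin{corollary}
\label{cor:strong}
We have $\sCbcmax(\eps_1,\eps_2)=\sCbc$ for all $\eps_1,\eps_2\in(0,1)$. If $\eps_1+\eps_2<1$, then also $\sCbcav(\eps_1,\eps_2)=\sCbc$.
\end{corollary}

\begin{IEEEproof}
Both regions contain $\sCbc$. Suppose that one of them contains a pair outside $\sCbc$, and take its codes for $\delta=\Delta/3$. For large $n$ the left hand side of \eqref{eq:strong} is at most $\max\{\eps_1,\eps_2\}<1$ in the first case and at most $\eps_1+\eps_2<1$ in the second. The right hand side tends to one, which is a contradiction.
\end{IEEEproof}

The condition $\eps_1+\eps_2<1$ includes the ranges $(0,\frac12)\times(0,\frac14)$ and $(0,\frac14)\times(0,\frac12)$ treated in \cite{OBSB}.

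\section{Discussion}
\label{sec:discussion}

\subsection{Comparison with Random Coding}

The two kinds of terms in \eqref{eq:bound} are those of the usual random coding analysis. There they bound an error averaged over codebooks and messages, and the passage to the maximum error still lies ahead. Here the same computation bounds the error of every message pair in one fixed code, and the proof ends with it.

The omitted passage is the delicate part of the earlier proof. In \cite[Section II-A.5]{OBSB} a set of good indices $w_2$ is selected separately for each retained $w_1$, and the new encoder sends $x^n(\Phi_1(w_1),\Phi_2^{w_1}(w_2))$ for suitable injections $\Phi_1$ and $\Phi_2^{w_1}$. To run its old decoder, node 2 needs the old index $\Phi_2^{w_1}(w_2)$. This index depends on $w_1$, which is the message that node 2 is trying to find. The step therefore needs a further argument.

One could supply it by adapting the method of \cite{Willems} to receivers with side information. One could also first add the shorter message to a part of the longer one, in the spirit of \cite{Wu}, so that only one channel decoder uses side information, and expurgate afterwards. Either route consists of the whole random coding proof together with a second construction. Section~\ref{sec:ach} needs no second construction, since no message is removed or renamed.

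\subsection{Binary Examples}

Suppose first that both links are noiseless and binary and that $P$ is uniform. Then $\set{S}_k(x^n)=\{x^n\}$, and the greedy rule asks for a word that has not yet occurred in the current row or column. Number the messages from zero, read the words as binary numbers, and always take the smallest admissible word. This is the recursion for nim-addition \cite[Chapter 6]{Conway}, so the resulting code is $x^n(w_1,w_2)=w_1\oplus w_2$. In this case the construction reproduces the XOR scheme of network coding.

Next let $p_1$ be the Z-channel with crossover probability $\frac12$, and let $p_2$ be the same channel with the two inputs exchanged. Each capacity $C_k:=\max_PI_k(P)$ is attained only by giving probability $\frac25$ to the noisy input of that link. Hence $[C_2,C_1]\notin\sCbc$. Let $\eps_1+\eps_2>1$, choose $\theta$ with $1-\eps_1<\theta<\eps_2$, and take single-user codes for the two links with rates close to $C_1$ and $C_2$ and vanishing maximum error. For the first $\lceil\theta M_1\rceil$ values of $w_1$ the relay sends $w_2$ with the code for node 1. For the other values it sends $w_1$ with the code for node 2. Each node always applies its single-user decoder. Then $\mu_1^{(n)}\le1-\theta+o(1)$ and $\mu_2^{(n)}\le\theta+o(1)$, so that $[C_2,C_1]\in\sCbcav(\eps_1,\eps_2)$.

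Thus the second statement of Corollary~\ref{cor:strong} does not extend to any pair with $\eps_1+\eps_2>1$. The mechanism is the one known from compound channels \cite{Ahlswede}. We make no claim for $\eps_1+\eps_2=1$.

\section{Conclusion}

When both nodes decode to the first acceptable candidate in a common order, a codeword cannot harm those chosen before it. The codebook of the relay can then be built greedily, and the capacity region for the maximum probability of error follows from the law of large numbers, Fano's inequality, and concavity. With the threshold placed just above the mutual information instead of just below it, the same test sets give the strong converse.

\begin{thebibliography}{99}

\bibitem{OBSB}
T.~J. Oechtering, I.~Bjelakovi\'c, C.~Schnurr, and H.~Boche, ``Broadcast capacity region of two-phase bidirectional relaying,'' arXiv:cs/0703078, Mar. 2007. All references in the text are to this version. A journal version appeared in \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~1, pp.~454--458, 2008.

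\bibitem{Tuncel}
E.~Tuncel, ``Slepian--Wolf coding over broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, pp.~1469--1482, 2006.

\bibitem{KS}
G.~Kramer and S.~Shamai, ``Capacity for classes of broadcast channels with receiver side information,'' in \emph{Proc. IEEE Inf. Theory Workshop}, Lake Tahoe, 2007, pp.~313--318.

\bibitem{Xie}
L.-L. Xie, ``Network coding and random binning for multi-user channels,'' in \emph{Proc. Canadian Workshop Inf. Theory}, 2007.

\bibitem{Wu}
Y.~Wu, ``Broadcasting when receivers know some messages a priori,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, Nice, 2007, pp.~1141--1145.

\bibitem{AOJ}
B.~Asadi, L.~Ong, and S.~J. Johnson, ``A unified scheme for two-receiver broadcast channels with receiver message side information,'' arXiv:1504.00082, 2015.

\bibitem{Dueck}
G.~Dueck, ``Maximal error capacity regions are smaller than average error capacity regions for multi-user channels,'' \emph{Probl. Control Inf. Theory}, vol.~7, pp.~11--19, 1978.

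\bibitem{Willems}
F.~M.~J. Willems, ``The maximal-error and average-error capacity region of the broadcast channel are identical: A direct proof,'' \emph{Probl. Control Inf. Theory}, vol.~19, pp.~339--347, 1990.

\bibitem{Feinstein}
A.~Feinstein, ``A new basic theorem of information theory,'' \emph{IRE Trans. Inf. Theory}, vol.~4, no.~4, pp.~2--22, 1954.

\bibitem{Shannon57}
C.~E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Inf. Control}, vol.~1, pp.~6--25, 1957.

\bibitem{BBT}
D.~Blackwell, L.~Breiman, and A.~J. Thomasian, ``The capacity of a class of channels,'' \emph{Ann. Math. Statist.}, vol.~30, pp.~1229--1241, 1959.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{KUK}
A.~Kimura, T.~Uyematsu, and S.~Kuzuoka, ``Universal coding for correlated sources with complementary delivery,'' arXiv:0710.4187, 2007.

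\bibitem{Wolfowitz}
J.~Wolfowitz, ``The coding of messages subject to chance errors,'' \emph{Illinois J. Math.}, vol.~1, pp.~591--606, 1957.

\bibitem{AGK}
R.~Ahlswede, P.~G\'acs, and J.~K\"orner, ``Bounds on conditional probabilities with applications in multi-user communication,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~34, pp.~157--177, 1976.

\bibitem{Conway}
J.~H. Conway, \emph{On Numbers and Games}. Academic Press, 1976.

\bibitem{Ahlswede}
R.~Ahlswede, ``Certain results in coding theory for compound channels,'' in \emph{Proc. Colloq. Inf. Theory}, Debrecen, 1967, pp.~35--60.

\end{thebibliography}

\end{document}
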